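\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,times}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{main}{Theorem}
\newtheorem{mainprop}{Proposition}
\renewcommand{\themain}{\Roman{main}}
\renewcommand{\themainprop}{\Roman{mainprop}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\warrow}{\rightharpoonup}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\VMO}{VMO}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
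\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
\vcenter{\hbox{$#2#3$ }}\kern-.58\wd0}}
\def\avint{\Xint-}

\begin{document}

\title[Tangent measures via P\'olya peaks]{Tangent measures of elliptic measure via P\'olya peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam and Mourgoglou used the connectivity of cones of tangent measures to describe the blowups of the elliptic measures of two disjoint domains in $\R^{n+1}$, for divergence form operators with $\VMO$ coefficients at the boundary. We give a short, self-contained proof of the following two theorems of theirs:
\begin{enumerate}
\item On a set where the two measures are mutually absolutely continuous, they have dimension $n$ and their tangent measures are almost everywhere flat.
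\item At a point where the two measures satisfy a vanishing $A_\infty$ condition, all tangent measures come from homogeneous polynomials of one degree.
\end{enumerate}
In place of the theory of cones of measures, we apply an elementary lemma on increasing functions of one variable to the supremum of the Green function over balls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The two-phase problem asks what can be said about the common boundary of two disjoint domains when their harmonic measures are comparable there. For two-sided NTA domains in $\R^{n+1}$, Kenig and Toro \cite{KT06} showed that if the density of one measure with respect to the other has logarithm in $\VMO$, then the blowups of the boundary are zero sets of harmonic polynomials. Badger \cite{Bad11} proved that these polynomials are homogeneous. Assuming only mutual absolute continuity, Kenig, Preiss, and Toro \cite{KPT09} showed that the blowups are flat almost everywhere and that the measures have dimension $n$. Azzam, Mourgoglou, Tolsa, and Volberg \cite{AMT17,AMTV19} removed the NTA hypothesis and obtained rectifiability. Azzam and Mourgoglou \cite{AM19} then extended the results on blowups and dimension to elliptic measures in arbitrary domains.

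The central difficulty is to show that blowups along different sequences of scales are of the same type. In \cite{KPT09,Bad11,AM19} this is done with the connectivity method of Preiss \cite{Pre87}. One introduces distances between measures and cones of measures, proves that the cone of model measures has compact basis and is isolated at infinity among the possible blowups, and finds one model tangent by taking tangents of tangents. In this paper we show that it is enough to follow one increasing function of the radius.

\subsection{Blowups of elliptic measures}
Throughout, $n\geq1$ and $\Omega^{\pm}\subset\R^{n+1}$ are disjoint domains. We assume no regularity, and connectedness is never used. Fix $\Lambda\geq1$ and let $\cC$ be the compact set of real, not necessarily symmetric, $(n+1)\times(n+1)$ matrices $A_0$ with
\[
A_0x\cdot x\geq\Lambda^{-1}|x|^2\quad\text{and}\quad |A_0x|\leq\Lambda|x|\qquad\text{for all }x\in\R^{n+1}.
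\]
Let $A:\Omega^+\cup\Omega^-\to\cC$ be measurable, let $L_A=-\dv(A\nabla\,\cdot\,)$, and let $\omega^\pm$ be the $L_A$-harmonic measure of $\Omega^\pm$ with pole $x^\pm\in\Omega^\pm$, defined by Perron's method.

\begin{definition}
We write $L_A\in\VMO(\Omega^+\cup\Omega^-,\xi)$ if
\begin{equation}\label{e:vmo}
\lim_{r\to0}\ \inf_{A_0\in\cC}\ \frac1{r^{n+1}}\int_{B(\xi,r)\cap(\Omega^+\cup\Omega^-)}|A-A_0|\,dx=0.
\end{equation}
A domain $\Omega$ has the \emph{capacity density condition (CDC)} if
\[
\capa\big(\overline{B(x,r)}\setminus\Omega,B(x,2r)\big)\gtrsim r^{n-1}\qquad\text{for }x\in\partial\Omega,\ 0<r<\diam\partial\Omega.
\]
\end{definition}

\begin{definition}
Let $T_{\xi,r}(x)=(x-\xi)/r$. For a Radon measure $\mu$, the set $\Tan(\mu,\xi)$ of \emph{tangent measures} consists of the nonzero Radon measures that are weak limits of push-forwards $c_jT_{\xi,r_j}[\mu]$ with $c_j>0$ and $r_j\to0$. For a set $X$ and a family of sets $\cS$, put
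\[
\Theta_X^{\cS}(\xi,r)=\frac1r\inf_{S\in\cS}\max\Big\{\sup_{x\in X\cap B(\xi,r)}\dist(x,\xi+S),\sup_{x\in(\xi+S)\cap B(\xi,r)}\dist(x,X)\Big\}.
\]
\end{definition}

If $A_0\in\cC$ and $L_{A_0}h=0$ in $\R^{n+1}$, we set $h_\pm=\max(\pm h,0)$ and
\[
\omega_h^{A_0}=\dv(A_0\nabla h_+)=\dv(A_0\nabla h_-).
\]
This is a positive measure supported on $\Sigma_h=\{h=0\}$. By the Gauss--Green formula, it is surface measure on $\Sigma_h$ weighted by the conormal derivative of $h$, which is the definition in \cite{AM19}. Let $\cF_\cC(k)$ and $\cF_{\cC,\Sigma}(k)$ be the families of measures $\omega_h^{A_0}$ and sets $\Sigma_h$ obtained when $A_0\in\cC$ and $h$ is a nonzero homogeneous $L_{A_0}$-harmonic polynomial of degree $k$. For $k=1$ we drop $\cC$ from the notation. Thus $\cF_\Sigma(1)$ consists of the hyperplanes $V$ through the origin, and $\cF(1)$ of the \emph{flat} measures $c\cH^n|_V$ with $c>0$.

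We prove Theorems I and II of \cite{AM19}. The first is the almost everywhere result.

\begin{main}\label{t:I}
Suppose that $\omega^\pm$ are mutually absolutely continuous on a Borel set $E\subset\partial\Omega^+\cap\partial\Omega^-$ with $\omega^+(E)>0$, and that $L_A\in\VMO(\Omega^+\cup\Omega^-,\xi)$ for $\omega^+$-a.e.\ $\xi\in E$. Then
\[
\Tan(\omega^\pm,\xi)\subset\cF(1)\ \text{ for $\omega^\pm$-a.e. }\xi\in E,\qquad\text{and}\qquad\dim\omega^\pm|_E=n.
\]
If both domains have the CDC, then also $\lim_{r\to0}\Theta_{\partial\Omega^+}^{\cF_\Sigma(1)}(\xi,r)=0$ for $\omega^+$-a.e.\ $\xi\in E$.
\end{main}

The second concerns a single point. It is stated in \cite{AM19} for the case where $\Omega^-$ is the exterior of $\Omega^+$.

\begin{main}\label{t:II}
Suppose that $\omega^\pm$ are mutually absolutely continuous and let $f=d\omega^-/d\omega^+$. Let $\xi\in\partial\Omega^+\cap\partial\Omega^-$ be such that $L_A\in\VMO(\Omega^+\cup\Omega^-,\xi)$, $\Tan(\omega^+,\xi)\neq\varnothing$, and
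\begin{equation}\label{e:vainf}
\lim_{r\to0}\Big(\avint_{B(\xi,r)}f\,d\omega^+\Big)\exp\Big(-\avint_{B(\xi,r)}\log f\,d\omega^+\Big)=1.
\end{equation}
Then $\Tan(\omega^+,\xi)\subset\cF_\cC(k)$ for some $k\geq1$, and
\[
\limsup_{r\to0}\frac{\omega^+(B(\xi,2r))}{\omega^+(B(\xi,r))}<\infty.
\]
If both domains have the CDC, then also $\lim_{r\to0}\Theta_{\partial\Omega^+}^{\cF_{\cC,\Sigma}(k)}(\xi,r)=0$.
\end{main}

Both will follow from one proposition, in which $|\cdot|$ denotes the total variation measure.

\begin{mainprop}\label{p:main}
Let $\xi\in\supp\omega^+\cap\supp\omega^-$. Suppose that $L_A\in\VMO(\Omega^+\cup\Omega^-,\xi)$, that $\Tan(\omega^+,\xi)\neq\varnothing$, and that
\begin{equation}\label{e:tv}
\ve(r):=\left|\frac{\omega^+}{\omega^+(B(\xi,r))}-\frac{\omega^-}{\omega^-(B(\xi,r))}\right|(B(\xi,r))\to0\quad\text{as }r\to0.
\end{equation}
Then there is an integer $k\geq1$ such that $\Tan(\omega^\pm,\xi)\subset\cF_\cC(k)$ and
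\begin{equation}\label{e:ratio}
\lim_{r\to0}\frac{\omega^\pm(B(\xi,2r))}{\omega^\pm(B(\xi,r))}=2^{n+k-1}.
\end{equation}
If both domains have the CDC, then also $\lim_{r\to0}\Theta_{\partial\Omega^+}^{\cF_{\cC,\Sigma}(k)}(\xi,r)=0$.
\end{mainprop}

Here is the idea. Let $M(r)$ be the supremum of the Green function of $\Omega^+$ on $B(\xi,r)$. For each $s>0$, either $r^{-s}M(r)$ is monotone near $0$ up to a constant factor, or it has a sequence of increasingly wide approximate maxima, called P\'olya peaks. Blowing up along peaks gives an entire solution bounded above by $2|x|^s$, and Liouville's theorem will exclude this for the exponents we need. The exponent $s=\frac12$ shows that all blowups vanish at the origin. If one of them vanishes to order exactly $k$, then the exponents $s=k\pm\frac12$ show that all of them are homogeneous of degree $k$.

The proof uses interior estimates for elliptic equations, basic facts on Sobolev functions, and differentiation of measures. It does without the following ingredients of \cite{AM19}: the connectivity lemma; the compactness of cones of polynomial measures, and the structure theory of analytic varieties and critical sets behind it; the theorem on tangents of tangents; boundary H\"older estimates; and the theorems of Hru\v{s}\v{c}ev and Korey on $A_\infty$ weights. No theorem about tangent measures is assumed. We do not treat Theorems III and IV of \cite{AM19}, on uniform approximation and on one-phase rectifiability.

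\medskip
\noindent{\bf Discussion of related results.}
Lemma \ref{l:peaks} is a crude form of the theorem of Drasin and Shea \cite{DS72} on the existence of P\'olya peaks. The scheme of rescaling subharmonic functions along peaks, finding that only a discrete set of orders can occur, and concluding that the growth is regular comes from value distribution theory; see in particular Eremenko \cite{Ere90}. Blowing up at a non-integer exponent and applying Liouville's theorem is also familiar from Simon's proof of the Schauder estimates \cite{Sim97}. Our contribution is to apply this scheme to the two-phase problem.

That the two limiting Green functions glue to an entire solution goes back to \cite{KT06,KPT09}. The device of bounding one Green function first and then the other, used in Lemma \ref{l:blowup}, is from \cite[Lemma 5.3]{AMTV19} and \cite[Section 4]{AM19}. The later extensions of Theorem \ref{t:I} that we know of, to caloric measure \cite{MP21} and to two different operators on NTA domains \cite{GS25}, also rely on Preiss's method. Engelstein \cite{Eng16} studies the blowups through Almgren's frequency, for the Laplacian on NTA domains with $\log f$ H\"older continuous.

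\section{Notation}

Balls are open, $B_r=B(0,r)$, and $2B$ is the ball concentric with $B$ of twice the radius. Lebesgue measure is $|X|$, and suprema of Sobolev functions are essential suprema. The notation $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $n$, $\Lambda$ and, where it is assumed, the CDC. A sequence of functions $u_j\geq0$ is \emph{locally bounded} if $\limsup_j\sup_{B_R}u_j<\infty$ for every $R$. We write $\dim$ for Hausdorff dimension, and $\dim\mu=\inf\{\dim Z:\mu(\R^{n+1}\setminus Z)=0\}$. We extend $A$ by the identity matrix outside $\Omega^+\cup\Omega^-$.

\section{P\'olya Peaks and Tangent Measures}

\subsection{P\'olya peaks}

\begin{lemma}\label{l:peaks}
Let $M:(0,r_0]\to(0,\infty)$ be nondecreasing and let $s>0$. Then at least one of the following holds.
\begin{enumerate}[\upshape(i)]
\item There are $C,\delta>0$ with $M(tr)\leq Ct^sM(r)$ whenever $t\leq1$ and $r<\delta$.
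\item There are $C,\delta>0$ with $M(tr)\leq Ct^sM(r)$ whenever $t\geq1$ and $tr<\delta$.
\item There are $r_j\leq r_0/j$ with $M(tr_j)\leq2t^sM(r_j)$ whenever $1/j\leq t\leq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(r)=r^{-s}M(r)$ and suppose that (iii) fails. Then there is $N\geq2$ such that, with $\delta=r_0/N$, every $r<\delta$ has a \emph{successor} $r'\in[r/N,Nr]$ with $g(r')>2g(r)$. Fix one for each $r$. The \emph{chain} from $r$ is the sequence $r,r',r'',\dots$, stopped if it enters $[\delta,r_0]$. If this chain has a term $\leq\rho$ and a term $\geq\rho$, then it has a term $x\in[\rho/N,\rho]$. Since $M$ is nondecreasing, it follows that
\begin{equation}\label{e:chain}
g(r)\leq g(x)\leq N^sg(\rho).
\end{equation}

If every chain stops, then \eqref{e:chain} holds whenever $r\leq\rho<\delta$, which is (i).

Otherwise some chain is infinite. Along any infinite chain $g\to\infty$, so its terms tend to $0$. Applying \eqref{e:chain} to the tails of such a chain shows that $g(\rho)\to\infty$ as $\rho\to0$. Hence every small $r$ satisfies $g(r)>\sup_{[\delta,r_0]}g$, so its chain is infinite, and \eqref{e:chain} holds for all $\rho\leq r$. This is (ii), with a smaller $\delta$.
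\end{proof}

\subsection{Tangent measures at typical points}
We recall the standard comparison of a Radon measure $\mu$ with Hausdorff measure \cite[Theorem 6.9]{Mat95}. Write $\theta^s(\mu,x)=\limsup_{r\to0}r^{-s}\mu(B(x,r))$. For any $Z\subset\R^{n+1}$,
\begin{align}
\theta^s(\mu,\cdot)<\infty\text{ on $Z$ and }\dim Z<s&\quad\Longrightarrow\quad\mu(Z)=0,\label{e:D1}\\
\theta^s(\mu,\cdot)>0\text{ on }Z&\quad\Longrightarrow\quad\dim Z\leq s.\label{e:D2}
\end{align}

The next lemma is needed only for Theorem \ref{t:I}. Part (a) is due to Preiss \cite{Pre87}, and (b) is a standard density argument in the manner of \cite[Chapter 14]{Mat95}.

\begin{lemma}\label{l:typical}
Let $\mu$ be a Radon measure on $\R^{n+1}$ and let $s>0$. For $\mu$-a.e.\ $\xi$:
\begin{enumerate}[\upshape(a)]
\item $\Tan(\mu,\xi)\neq\varnothing$;
\item if $\mu(B(\xi,2r))\geq2^s\mu(B(\xi,r))$ for all small $r$, then $\dim\supp\nu\geq s$ for every $\nu\in\Tan(\mu,\xi)$.
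\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\xi\in\supp\mu$, apply Lemma \ref{l:peaks} to $M(r)=\mu(B(\xi,r))$ with exponent $n+2$. By \eqref{e:D1}, alternative (i) holds only on a $\mu$-null set. Either of the other two gives $r_j\to0$ for which the measures $T_{\xi,r_j}[\mu]/M(r_j)$ have bounded mass on each ball. A subsequence converges weakly, and the limit has mass at least $1$ on $\overline{B_1}$.

(b) Let $F_m$ be the set of $\xi$ for which the inequality in (b) holds for all $r<1/m$. It suffices to test rational $r$, so $F_m$ is Borel. By the density theorem \cite[Corollary 2.14]{Mat95}, we may assume that $\xi$ is a $\mu$-density point of some $F_m$. Let $\mu_j=c_jT_{\xi,r_j}[\mu]\warrow\nu\neq0$ and $y\in\supp\nu$. Since $\mu_j(B_R\setminus T_{\xi,r_j}(F_m))\to0$ for every $R$, there are $y_j\in T_{\xi,r_j}(F_m)$ with $y_j\to y$. For each integer $i\geq0$,
\begin{align*}
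\nu(B(y,2^{-i-1}))&\leq\liminf_j\mu_j(B(y_j,2^{-i}))\\
&\leq2^{-is}\limsup_j\mu_j(B(y_j,1))\leq2^{-is}\nu(B(y,2)).
\end{align*}
Thus $\theta^s(\nu,\cdot)<\infty$ on $\supp\nu$, and \eqref{e:D1} gives $\dim\supp\nu\geq s$.
\end{proof}

\section{Elliptic Measures}

\subsection{Green functions and interior estimates}
We use the following classical facts about $L_A$ and $L_{A^T}$; see \cite[Chapter 8]{GT01}. The weak maximum principle holds. A nonnegative solution $H$ in $2B$ is continuous and satisfies Harnack's inequality $\sup_BH\lesssim\inf_BH$. A nonnegative subsolution $u$ in $2B$, where $B$ has radius $r$, satisfies the estimates of Caccioppoli and Moser,
\begin{equation}\label{e:moser}
r\|\nabla u\|_{L^2(B)}+r^{(n+1)/2}\sup_Bu\lesssim\|u\|_{L^2(2B)}.
\end{equation}
Sobolev functions are taken quasicontinuous. For a compact set $K\subset2B$, the capacity $\capa(K,2B)$ is the infimum of $\int|\nabla\psi|^2$ over all $\psi\in W^{1,2}_0(2B)$ with $\psi\geq1$ quasi-everywhere (q.e.) on $K$; see \cite[Chapter 4]{HKM06}. By Poincar\'e's inequality,
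\begin{equation}\label{e:capvol}
\capa(K,2B)\gtrsim r^{-2}|K|.
\end{equation}

In the next two lemmas, $(\Omega,\omega,x_0)$ is either of $(\Omega^\pm,\omega^\pm,x^\pm)$, and $U$ is a fixed ball centered at $x_0$ with $\overline U\subset\Omega$. Both lemmas are well known. We prove them because they are usually stated for regular domains or for $n\geq2$. The function $u$ below is the Green function with its pole spread over $\partial U$.

\begin{lemma}\label{l:green}
There is a nonnegative $u\in W^{1,2}_{\mathrm{loc}}(\R^{n+1})$, vanishing q.e.\ outside $\Omega$, such that
\begin{equation}\label{e:riesz}
\int\vphi\,d\omega=-\int A^T\nabla u\cdot\nabla\vphi\qquad\text{for all }\vphi\in C_c^\infty(\R^{n+1}\setminus\overline U).
\end{equation}
In particular, $u$ is a subsolution for $L_{A^T}$ outside $\overline U$.
\end{lemma}

\begin{proof}
Let $D$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\psi\|_2$. Since $\Omega$ omits a ball, $D$ embeds in $W^{1,2}_{\mathrm{loc}}(\R^{n+1})$, and its elements vanish q.e.\ outside $\Omega$. Let $P\psi$ be the value at $x_0$ of the $L_A$-harmonic function in $U$ with the boundary values of $\psi$. This is a bounded positive functional on $W^{1,2}(U)$. By Lax--Milgram there is $u\in D$ with $\int A\nabla\psi\cdot\nabla u=P\psi$ for all $\psi\in D$. Taking $\psi=\max(-u,0)$ shows that $u\geq0$.

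Given $\vphi$, let $w\in D$ satisfy $\int A\nabla w\cdot\nabla\psi=\int A\nabla\vphi\cdot\nabla\psi$ for all $\psi\in D$. Then $\vphi-w$ is the Perron solution in $\Omega$ with data $\vphi$. Indeed, along an exhaustion of $\Omega$ by smooth bounded open sets, the solutions with data $\vphi$ converge to the former in energy and to the latter by the maximum principle. Since $P\vphi=0$,
\[
\int\vphi\,d\omega=P(\vphi-w)=-\int A\nabla w\cdot\nabla u=-\int A\nabla\vphi\cdot\nabla u.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:cap}
If $B$ is a ball with $2B\cap\overline U=\varnothing$, then
\begin{equation}\label{e:cap}
\capa(\overline B\setminus\Omega,2B)\,\sup_Bu\lesssim\omega(2B).
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ solve $L_{A^T}H=0$ in $2B$ with $H-u\in W_0^{1,2}(2B)$, and put $\lambda=\min_{\overline B}H$. Then $H\geq u\geq0$, so $\sup_Bu\lesssim\lambda$ by Harnack's inequality. The function $\psi=\min(H-u,\lambda)$ equals $\lambda$ q.e.\ on $\overline B\setminus\Omega$. It is a $W^{1,2}$ limit of functions in $C_c^\infty(2B)$ with values in $[0,\lambda]$, to which \eqref{e:riesz} applies. Hence
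\[
\lambda^2\capa(\overline B\setminus\Omega,2B)\leq\int|\nabla\psi|^2\leq\Lambda\int A^T\nabla(H-u)\cdot\nabla\psi\leq\Lambda\lambda\,\omega(2B).\qedhere
\]
\end{proof}

\subsection{The blow-up lemma}
In this subsection we assume that \eqref{e:vmo} and \eqref{e:tv} hold at $\xi=0\in\supp\omega^+\cap\supp\omega^-$. Let $u^\pm$ be the functions given by Lemma \ref{l:green} for $\Omega^\pm$. For $r_j\to0$ and $c_j^\pm>0$, set
\begin{gather*}
u_j^\pm(x)=c_j^\pm r_j^{n-1}u^\pm(r_jx),\qquad\omega_j^\pm=c_j^\pm T_{0,r_j}[\omega^\pm],\\
\Omega_j^\pm=r_j^{-1}\Omega^\pm,\qquad A_j(x)=A(r_jx).
\end{gather*}
By scaling, these objects satisfy \eqref{e:moser}, \eqref{e:riesz} and \eqref{e:cap} within any fixed bounded set once $j$ is large.

\begin{definition}
A function $h\not\equiv0$ is a \emph{blowup} if $L_{A_0}h=0$ in $\R^{n+1}$ for some $A_0\in\cC$ and, for some $r_j\to0$ and $c_j^\pm>0$, both sequences $u_j^\pm$ are locally bounded,
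\[
u_j^\pm\to h_\pm\ \text{ a.e.},\qquad\text{and}\qquad\omega_j^\pm\warrow\omega_h^{A_0}.
\]
\end{definition}

Exchanging the two domains preserves our assumptions and replaces each blowup $h$ by $-h$.

\begin{lemma}\label{l:blowup}
Let $r_j\to0$ and $c_j^+>0$. Suppose that either
\begin{enumerate}[\upshape(a)]
\item $u_j^+$ is locally bounded and $\sup_{B_1}u_j^+=1$, or
\item $\omega_j^+$ converges weakly to a nonzero Radon measure.
\end{enumerate}
Then a subsequence, with suitable $c_j^-$, defines a blowup $h$. In case {\upshape(a)} we have $h_+\not\equiv0$, and in case {\upshape(b)} $h$ is not constant.
\end{lemma}

\begin{proof}
We pass to subsequences freely. Apply \eqref{e:vmo} at radii $R_jr_j$, with $R_j\to\infty$ slowly enough. Since $\cC$ is compact, we obtain $A_0\in\cC$ such that
\begin{equation}\label{e:A0}
\int_{B_R\cap(\Omega_j^+\cup\Omega_j^-)}|A_j-A_0|^2\to0\qquad\text{for every }R.
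\end{equation}

Suppose that $u_j^\sigma$ is locally bounded for some sign $\sigma$. By \eqref{e:moser} and Rellich's theorem, it converges to some $v^\sigma\geq0$ a.e., in $L^2_{\mathrm{loc}}$, and weakly in $W^{1,2}_{\mathrm{loc}}$. As $\nabla u_j^\sigma=0$ a.e.\ outside $\Omega_j^\sigma$, \eqref{e:A0} lets us pass to the limit in \eqref{e:riesz}. The measures $\omega_j^\sigma$ are positive, so their convergence as distributions is weak convergence:
\begin{equation}\label{e:limit}
\omega_j^\sigma\warrow\dv(A_0^T\nabla v^\sigma)=\dv(A_0\nabla v^\sigma).
\end{equation}

In both cases, therefore, $\omega_j^+$ converges to a Radon measure $\nu$, possibly zero. Choose $R_j'\to\infty$ so slowly that $\ve(R_j'r_j)\,\omega_j^+(B_{R_j'})\to0$, and define $c_j^-$ by $\omega_j^-(B_{R_j'})=\omega_j^+(B_{R_j'})$. Then $|\omega_j^+-\omega_j^-|(B_{R_j'})\to0$, so $\omega_j^-\warrow\nu$ as well.

We claim that, for one sign $\sigma$, the sequence $u_j^\sigma$ is locally bounded and $v^\sigma\not\equiv0$. In case (a) take $\sigma=+$, since $\|u_j^+\|_{L^2(B_2)}\gtrsim1$ by \eqref{e:moser}. In case (b), the domains being disjoint, there is $\sigma$ with $|B_1\setminus\Omega_j^\sigma|\geq|B_1|/2$ along a subsequence. Then \eqref{e:cap} and \eqref{e:capvol}, applied on $B_R$ for $R\geq1$, show that $u_j^\sigma$ is locally bounded. Its limit is nonzero by \eqref{e:limit}, because $\nu\neq0$. This proves the claim.

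For all large $R$, Fatou's lemma now gives
\[
\liminf_j|B_R\setminus\Omega_j^{-\sigma}|\geq\liminf_j|B_R\cap\Omega_j^\sigma|\geq|B_R\cap\{v^\sigma>0\}|>0.
\]
So $u_j^{-\sigma}$ is locally bounded too, again by \eqref{e:cap} and \eqref{e:capvol}. Thus \eqref{e:limit} holds for both signs, with the same limit $\nu$, and $h=v^+-v^-$ solves $L_{A_0}h=0$ in $\R^{n+1}$. Since $v^+v^-=0$, we have $v^\pm=h_\pm$ and $\nu=\omega_h^{A_0}$. In case (b), $\nu\neq0$, so $h$ is not constant.
\end{proof}

\section{Proof of Proposition \ref{p:main}}

We may take $\xi=0$. Let
\[
M(r)=\sup_{B_r}u^+.
\]
For small $r$ this is finite by \eqref{e:moser}, and positive by \eqref{e:riesz}, since $0\in\supp\omega^+$. Because $\Tan(\omega^+,0)\neq\varnothing$, Lemma \ref{l:blowup}(b) provides a nonconstant blowup $h^*$, which we fix.

\subsection{The degree of the blowups}
A blowup $h$ solves an elliptic equation with constant coefficients, so it is real analytic. Apply Harnack's inequality and the Cauchy estimates to the nonnegative solution $\sup_{B_t}h-h$ in $B_t$. This gives
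\[
|\partial^\alpha h(0)|\leq C_\alpha\,t^{-|\alpha|}\Big(\sup_{B_t}h-h(0)\Big)\qquad\text{for }t>0,\ |\alpha|\geq1.
\]
Letting $t\to0$ or $t\to\infty$, we get two facts about the Taylor series of $h$ at the origin, for any $s>0$.
\begin{itemize}
\item[$(L_0)$] If $\sup_{B_t}h\leq Ct^s$ for $t\leq1$, then $h(0)\leq0$. If moreover $h(0)=0$, then $h$ has no terms of degree less than $s$.
\item[$(L_\infty)$] If $\sup_{B_t}h\leq Ct^s$ for $t\geq1$, then $h$ has no terms of degree greater than $s$.
\end{itemize}

Now apply Lemma \ref{l:peaks} to $M$. Since
\[
\sup_{B_t}u_j^+=\frac{M(tr_j)}{M(r_j)}\sup_{B_1}u_j^+,
\]
its three alternatives have the following consequences.
\begin{itemize}
\item Under (i), every blowup satisfies the growth bound in $(L_0)$.
\item Under (ii), every blowup satisfies the growth bound in $(L_\infty)$.
\item Under (iii), some blowup with $h_+\not\equiv0$ satisfies both bounds. It is given by Lemma \ref{l:blowup}(a) along the radii in (iii), with $c_j^+$ chosen so that $\sup_{B_1}u_j^+=1$.
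\end{itemize}

First take $s=\frac12$. Alternative (iii) is impossible, since the blowup it provides would be constant by $(L_\infty)$ and nonpositive by $(L_0)$. Alternative (ii) is impossible, since $h^*$ is not constant. So (i) holds, and $h(0)\leq0$ for every blowup. Exchanging the two domains gives $h(0)\geq0$. Hence \emph{every blowup vanishes at the origin}.

It follows that (iii) fails for every non-integer $s$, since the blowup it provides would have no nonzero Taylor coefficient.

Let $k\geq1$ be the lowest degree occurring in $h^*$. The term of degree $k$ in $h^*$ rules out (ii) for $s=k-\frac12$, and it rules out (i) for $s=k+\frac12$. Therefore
\begin{equation}\label{e:pinch}
\text{(i) holds for }s=k-\tfrac12\qquad\text{and}\qquad\text{(ii) holds for }s=k+\tfrac12.
\end{equation}
By $(L_0)$ and $(L_\infty)$, \emph{every blowup is a homogeneous polynomial of degree $k$}. Lemma \ref{l:blowup}(b), applied to each of the two domains, now gives $\Tan(\omega^\pm,0)\subset\cF_\cC(k)$.

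\subsection{Doubling}
Let $r_j\to0$ be arbitrary, and choose $c_j^+$ so that $\sup_{B_1}u_j^+=1$. By the second half of \eqref{e:pinch}, $u_j^+$ is locally bounded, so a subsequence defines a blowup $h$. It suffices to prove the two remaining limits in Proposition \ref{p:main} along this subsequence.

The measure $\nu=\omega_h^{A_0}$ is not zero. Otherwise $h_\pm$ would be nonnegative entire solutions vanishing at the origin, and so $h\equiv0$. By homogeneity, $\nu(B_t)=ct^{n+k-1}$ with $c>0$. In particular the spheres $\partial B_t$ are $\nu$-null, so
\[
\frac{\omega^\pm(B_{2r_j})}{\omega^\pm(B_{r_j})}=\frac{\omega_j^\pm(B_2)}{\omega_j^\pm(B_1)}\to2^{n+k-1}.
\]
This proves \eqref{e:ratio}.

\subsection{Convergence of the boundaries}
We keep the same subsequence and assume that $\Omega^\pm$ have the CDC. The set $\Sigma_h$ is a cone belonging to $\cF_{\cC,\Sigma}(k)$. By compactness of $\overline{B_1}$, to prove that $\Theta_{\partial\Omega^+}^{\cF_{\cC,\Sigma}(k)}(0,r_j)\to0$ it is enough to check two statements.

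\emph{If $h(x)=0$, then $\dist(x,\partial\Omega_j^+)\to0$.} By the strong maximum principle and analyticity, $h$ takes both signs in any ball around $x$. For large $j$ this ball meets both $\Omega_j^+$ and $\Omega_j^-$, and hence it meets $\partial\Omega_j^+$.

\emph{If $x_j\in\partial\Omega_j^+$ and $x_j\to x$ along a subsequence, then $h(x)=0$.} Suppose instead that $\sigma h>0$ on $B(x,6\rho)$ for some sign $\sigma$ and some $\rho>0$. For large $j$ the ball $B(x,\rho)$ meets $\Omega_j^\sigma$. It also contains $x_j$, which lies in neither domain, so it contains a point $y_j\in\partial\Omega_j^\sigma$. By the CDC and \eqref{e:cap},
\[
\rho^{n-1}\sup_{B(x,\rho)}u_j^\sigma\leq\rho^{n-1}\sup_{B(y_j,2\rho)}u_j^\sigma\lesssim\omega_j^\sigma(B(x,5\rho)).
\]
The right side tends to $0$, because $\nu(B(x,6\rho))=0$. This contradicts $u_j^\sigma\to|h|>0$ a.e.\ on $B(x,\rho)$, and the proposition is proved.\qed

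\section{Proofs of Theorems \ref{t:I} and \ref{t:II}}

\begin{proof}[Proof of Theorem \ref{t:I}]
Write $\omega^-=f\omega^++\tau$ with $\tau\perp\omega^+$. Since $\omega^+|_E\ll\omega^-$, we have $0<f<\infty$ at $\omega^+$-a.e.\ point of $E$. By differentiation of measures \cite[Chapter 2]{Mat95}, for $\omega^+$-a.e.\ $\xi\in E$,
\[
\frac{|\omega^--f(\xi)\omega^+|(B(\xi,r))}{\omega^+(B(\xi,r))}=\avint_{B(\xi,r)}|f-f(\xi)|\,d\omega^++\frac{\tau(B(\xi,r))}{\omega^+(B(\xi,r))}\to0.
\]
At such a point $\omega^-(B(\xi,r))/\omega^+(B(\xi,r))\to f(\xi)>0$, and \eqref{e:tv} follows. Together with Lemma \ref{l:typical}(a), this shows that Proposition \ref{p:main} applies at $\omega^+$-a.e.\ $\xi\in E$, with some degree $k(\xi)$.

At each of these points $\omega^+$ has a tangent measure supported on the zero set of a nonzero polynomial, which has dimension at most $n$. If $k(\xi)\geq2$, then the limit in \eqref{e:ratio} is at least $2^{n+1}$. By Lemma \ref{l:typical}(b) with $s=n+\frac12$, this happens only on an $\omega^+$-null set. Hence $k(\xi)=1$ on a set $Z\subset E$ with $\omega^\pm(E\setminus Z)=0$. This proves the assertions on tangent measures and on $\Theta$.

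Finally, iterating \eqref{e:ratio} gives
\[
\lim_{r\to0}\frac{\log\omega^\pm(B(\xi,r))}{\log r}=n\qquad\text{for }\xi\in Z.
\]
By \eqref{e:D2}, $\dim Z\leq n$. By \eqref{e:D1}, every subset of $Z$ of dimension less than $n$ is $\omega^\pm$-null. Thus $\dim\omega^\pm|_E=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:II}]
Since $\Tan(\omega^+,\xi)\neq\varnothing$, we have $\xi\in\supp\omega^+=\supp\omega^-$. By Proposition \ref{p:main}, it remains to derive \eqref{e:tv} from \eqref{e:vainf}. This is the inequality of Bretagnolle and Huber \cite{BH79}, whose proof we recall.

Let all averages be over $B(\xi,r)$ with respect to $\omega^+$, and put $g=f/\avint f$ and $a=\avint\sqrt g$. Then $\avint g=1$ and $\ve(r)=\avint|g-1|$, while \eqref{e:vainf} says that $\avint\log g\to0$. By Jensen's inequality, $a^2\geq\exp\avint\log g$. By the Cauchy--Schwarz inequality,
\[
\ve(r)^2\leq\avint(\sqrt g-1)^2\ \avint(\sqrt g+1)^2=4(1-a^2)\leq4\Big(1-\exp\avint\log g\Big)\to0.\qedhere
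\]
\end{proof}

\end{document}
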